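\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\Schur}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\ui}{\underline i}
\newcommand{\uj}{\underline j}

\begin{document}
\title{Graded $q$-Schur algebras via rectangular Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ariki's theorem that, in characteristic zero and at a
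primitive $e^{th}$ root of unity with $e\geq4$, the $q$-Schur algebra is graded
and its graded decomposition numbers are the coefficients of the
Leclerc--Thibon canonical basis.
\end{abstract}

\maketitle

\section{Introduction}

Brundan and Kleshchev showed in \cite{BK1} that the Hecke algebra of type $A$
at a root of unity is a cyclotomic quotient of the algebras of Khovanov--Lauda
\cite{KL} and Rouquier \cite{R}, and hence is graded. In \cite{BK2} they found
its graded decomposition numbers in characteristic zero, refining \cite{A1}.
Ariki \cite{A2} extended the grading to the $q$-Schur algebra when $q$ has
order $e\geq4$, and proved that its graded decomposition numbers are given by
the canonical basis of the Fock space. At $v=1$ this is the conjecture of
Leclerc and Thibon \cite{LT}, proved by Varagnolo and Vasserot \cite{VV}.
This note gives a short proof of Ariki's theorem, which is Theorem \ref{main}
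below.

The proof in \cite{A2} builds graded signed Young modules by iterated
extensions and sets up a graded Ringel duality between two gradings. It then
reduces to \cite{BK2} through Andersen's description of injective modules as
tilting modules \cite{An} and an identity of Leclerc \cite[Theorem 2]{L}, which
rests on a theorem of Soergel about affine Kazhdan--Lusztig polynomials.
Stroppel and Webster \cite{SW} prove a more general theorem, for all levels,
by constructing a convolution algebra from quiver flag varieties, giving it a
graded cellular basis, and identifying a quotient of it with the $q$-Schur
algebra. See also Webster's approach by weighted KLR algebras \cite{W}.

We replace these constructions with two observations.
\begin{itemize}
\item[(1)] Every Young module is cut out of the dual Specht module of a
rectangle by an idempotent of a second Hecke algebra $\Hecke_r$, and all its
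endomorphisms come from $\Hecke_r$ (Proposition \ref{rectangle}). This grades
the Young module, and shows at the same time that its endomorphism ring is
positively graded.
\item[(2)] The bar involution of the Fock space is determined by triangularity
and commutation with the operators $e_i$ (Lemma \ref{rigid}). Since duality
commutes with restriction, the classes of Young modules are bar invariant.
\end{itemize}
Positivity and bar invariance characterize the canonical basis, so the theorem
follows. As in \cite{A2}, we take as known the results of \cite{BK2} on the
Hecke algebra, of which we need only a positivity statement, and the exactness
theorem of Hemmer and Nakano \cite{HN}. From quantum groups we need only
Schur--Weyl duality and the projectivity of the Steinberg module. We do not use
Ringel duality, the classification of tilting modules, Leclerc's identity, the
Hall algebra, or the ungraded theorem of \cite{VV}.

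The idea of passing from a Schur algebra to a larger Hecke algebra goes back
to Erdmann \cite{E}, and the use of injective modules for this purpose is due
to Leclerc \cite{L}. The proof of (2) is a leading term argument in the style
of \cite{LLT}, and uses the critical partitions and column-by-column paths of
Goodman and Wenzl \cite{GW}. Matching a duality with the bar involution is also
the method of \cite{BK2} and \cite{SW}. We do not know an earlier reference
for (1) or (2) themselves.

\section{Preliminaries I; the Hecke algebra}

Throughout, $F$ is a field of characteristic zero, $q\in F$ is a primitive
$e^{th}$ root of unity with $e\geq4$, and $I=\Z/e\Z$. All modules are finite
dimensional. Modules for Hecke algebras are right modules.

For a graded space $Z$ we put $Z[k]_l=Z_{k+l}$ and
$\dim_vZ=\sum_k(\dim Z_k)v^k$. The symbol $\Hom$ denotes all homomorphisms;
it is a graded space when both modules are graded. Over a finite dimensional
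graded algebra, an indecomposable graded module stays indecomposable when the
grading is forgotten, and an indecomposable module has at most one grading up
to isomorphism and shift \cite[Theorems 3.2 and 4.1]{GG}. By the
Krull--Schmidt theorem, summands of gradable modules are therefore gradable,
and every primitive idempotent is conjugate to one of degree zero. We use these
facts freely.

Let $\Hecke_n$ be the Hecke algebra, with generators $T_1,\dots,T_{n-1}$
satisfying the braid relations and $(T_k-q)(T_k+1)=0$. Put $X_1=1$ and
$X_{k+1}=q^{-1}T_kX_kT_k$. For $\ui\in I^n$, let $e(\ui)$ be the idempotent of
the commutative algebra $F[X_1,\dots,X_n]$ that belongs to the generalized
eigenvalues $(q^{i_1},\dots,q^{i_n})$. The elements
$t_a=\sum_{\ui}(1-q^{-i_a}X_a)e(\ui)$ are nilpotent. Brundan and Kleshchev
choose power series $P^{ij}$ and $Q^{ij}$ in two variables, for $i,j\in I$,
with $Q^{ij}$ invertible and both independent of $n$, and define
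\begin{gather}
P_{ab}=\sum_{\ui}P^{i_ai_b}(t_a,t_b)e(\ui),\qquad
Q_{ab}=\sum_{\ui}Q^{i_ai_b}(t_a,t_b)e(\ui),\notag\\
\sigma_k=(T_k+P_{k,k+1})Q_{k,k+1}^{-1}.\label{sigma}
\end{gather}
We take the series written out in \cite[\S2]{A2}, but will not need their
explicit form. Write $s_k$ for the transposition $(k,k+1)$.

\begin{thm}[{\cite[Main Theorem]{BK1}}]\label{KLR}
The algebra $\Hecke_n$ is generated by the $e(\ui)$, $t_a$ and $\sigma_k$,
subject to the following relations. The $e(\ui)$ are orthogonal idempotents
with sum $1$, the $t_a$ commute with them and with each other, and
\begin{gather*}
t_1=0,\qquad e(\ui)=0\ \ (i_1\neq0),\qquad
\sigma_ke(\ui)=e(s_k\ui)\sigma_k,\\
\sigma_kt_a=t_a\sigma_k\ \ (a\neq k,k+1),\qquad
\sigma_k\sigma_l=\sigma_l\sigma_k\ \ (|k-l|>1),\\
\sigma_kt_{k+1}-t_k\sigma_k=t_{k+1}\sigma_k-\sigma_kt_k
=\sum_{i_k=i_{k+1}}e(\ui),\\
\sigma_k^2e(\ui)=\begin{cases}
0&(i_k=i_{k+1}),\\
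\pm(t_k-t_{k+1})e(\ui)&(i_k=i_{k+1}\pm1),\\
e(\ui)&(\text{otherwise}),\end{cases}\\
(\sigma_k\sigma_{k+1}\sigma_k-\sigma_{k+1}\sigma_k\sigma_{k+1})e(\ui)=
\begin{cases}
\mp e(\ui)&(i_k=i_{k+2}=i_{k+1}\pm1),\\
0&(\text{otherwise}).\end{cases}
\end{gather*}
It is graded, with $\deg e(\ui)=0$, $\deg t_a=2$, and $\deg\sigma_ke(\ui)$
equal to $-2$, $1$ or $0$ according as $i_k-i_{k+1}$ is $0$, $\pm1$ or
neither.
\end{thm}

The inclusions $\Hecke_n\subseteq\Hecke_m$, for $n\leq m$, preserve the $t_a$,
the $\sigma_k$ and the grading.

Let $*$ be the anti-involution fixing the $T_k$, and $\sharp$ the one fixing the
generators of Theorem \ref{KLR}. We write $Z^*$ for the dual of a module formed
with $*$. If $Z$ is graded, $Z^\circledast$ is its dual formed with $\sharp$
and graded by $(Z^\circledast)_k=\Hom_F(Z_{-k},F)$.

\begin{lem}\label{duals}
If the grading is forgotten, then $Z^\circledast\simeq Z^*$.
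\end{lem}
\begin{proof}
Let $g=\prod_{a<b}Q_{ab}$. The element $gQ_{k,k+1}^{-1}$ is unchanged by
exchanging $(i_k,t_k)$ with $(i_{k+1},t_{k+1})$, so it commutes with $\sigma_k$
by the relations. Since $*$ fixes $F[X_1,\dots,X_n]$ pointwise, \eqref{sigma}
gives $g^{-1}\sigma_kg=Q_{k,k+1}^{-1}\sigma_kQ_{k,k+1}=\sigma_k^*$. Hence
$h^*=g^{-1}h^\sharp g$ for all generators $h$, and so for all $h\in\Hecke_n$.
\end{proof}

For $i\in I$, the $i$-restriction of $Z$ is the $\Hecke_{n-1}$-module
$E_iZ=\sum_{i_n=i}Ze(\ui)$. It is a graded summand of the restriction of $Z$,
and $E_i(Z^\circledast)\simeq(E_iZ)^\circledast$.

The node in row $a$ and column $b$ has residue $b-a\in I$. Suppose that $\nu$ is
obtained from $\lambda$ by removing an $i$-node $x$. Let $N^a(\lambda/\nu)$ be
the number of addable $i$-nodes of $\lambda$ above $x$ minus the number of
removable ones above $x$. Define $N^b(\lambda/\nu)$ in the same way with nodes
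below $x$. If $w(\lambda)$ denotes the $e$-weight, then
$N^a(\lambda/\nu)+N^b(\lambda/\nu)=w(\lambda)-w(\nu)$ \cite[Lemma 3.11]{BKW}.

Let $S(\lambda)$ be the Specht module, that is, the cell module of the Murphy
basis \cite{M}. It is indecomposable because $e\neq2$. We give it the grading of
\cite[Theorem 4.10]{BKW} shifted by $[w(\lambda)]$. The branching theorem of
\cite{BKW}, whose factors are shifted by $[-N^b(\lambda/\nu)]$, then reads as
follows.

\begin{thm}[{\cite[Theorem 4.11]{BKW}}]\label{branch}
The module $E_iS(\lambda)$ has a graded filtration with one factor
$S(\nu)[N^a(\lambda/\nu)]$ for each $\nu$ obtained from $\lambda$ by removing an
$i$-node.
\end{thm}

\begin{rem}
This is the graded Specht module of \cite{A2}. There it is defined as the
$\circledast$-dual of the twist, by $T_k\mapsto q-1-T_k$, of the module of
\cite{BKW} for the transposed partition. That module is a graded lift of
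$S(\lambda)$ with a basis indexed by standard tableaux, the degree of a tableau
being the sum of $-N^a$ over its steps. By Theorem \ref{branch} ours has the
same graded dimension, so the two are isomorphic.
\end{rem}

Finally we state the result that we need from \cite{BK2}.

\begin{thm}[Brundan--Kleshchev]\label{BK}
If $\eta\in\Hecke_r$ is a primitive idempotent of degree zero, then
$\dim_v\eta\Hecke_r\eta\in1+v\N[v]$.
\end{thm}

Indeed, by graded Brauer reciprocity \cite[Theorem 2.17]{HM}, this graded
dimension is the sum of the squares of the entries in one column of the graded
decomposition matrix of $\Hecke_r$. By \cite[Corollary 5.15]{BK2}, one entry is
$1$ and the others lie in $v\N[v]$, in the conventions of that paper.

\section{Preliminaries II; the $q$-Schur algebra}

Nothing in this section is graded. For a composition $\mu$ of $n$, let
$M(\mu)=(\sum_{w\in S_\mu}T_w)\Hecke_n$. The $q$-Schur algebra is
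$$
\Schur_{d,n}=\End_{\Hecke_n}(M),\qquad
M=\bigoplus_{\mu\in\N^d,\ |\mu|=n}M(\mu).
$$
Suppose that $d\geq n$. We recall some standard facts from \cite[Chapter 4]{D}
and \cite[Chapters 4 and 5]{M}. Write $\lambda\succeq\mu$ if
$\lambda\trianglerighteq\mu$ in the dominance order and the two partitions have
the same $e$-core.

The indecomposable summands of $M$ are the Young modules $Y(\mu)$, for
$\mu\vdash n$. They satisfy $Y(\mu)^*\simeq Y(\mu)$, and $Y(\mu)$ is a summand
of $M(\mu)$. By Mackey's formula, the restriction of a Young module to
$\Hecke_{n-1}$ is a direct sum of Young modules. The algebra $\Schur_{d,n}$ is
quasi-hereditary, with Weyl modules $W(\lambda)$ and simple modules
$L(\lambda)$. Both $\Schur_{d,n}$ and $\Hecke_n$ are split over $F$. Consider
the functors
$$
\G=\Hom_{\Hecke_n}(M,-),\qquad \mathcal F=-\otimes_{\Schur_{d,n}}M.
$$
As $\Hecke_n$ is a summand of $M$, the Schur functor $\mathcal F$ is exact and
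evaluation $\mathcal F\G Z\to Z$ is an isomorphism. The module
$P(\mu)=\G Y(\mu)$ is the projective cover of $L(\mu)$. The multiplicities
$(P(\mu):W(\lambda))=(W(\lambda):L(\mu))$ vanish unless $\lambda\succeq\mu$, and
equal $1$ for $\lambda=\mu$. The next theorem is the reason for assuming
$e\geq4$.

\begin{thm}[{\cite[\S\S3.3--3.4]{HN}}]\label{HN}
We have $\G S(\lambda)\simeq W(\lambda)$, and $\G$ is exact on short exact
sequences of modules with Specht filtrations.
\end{thm}

Now let $d\geq2$ be arbitrary and $F$ algebraically closed. Let $U$ be Lusztig's
divided power quantum group of $\mathfrak{sl}_d$ at a square root of $q$. Let
$\mathcal C$ be the rigid tensor category of finite dimensional left $U$-modules
of type $1$, and $V$ the natural module. The algebra $\Hecke_r$ acts on
$V^{\otimes r}$, with $T_k$ acting on the factors $k$ and $k+1$ by a fixed
$U$-endomorphism of $V\otimes V$. This identifies $V^{\otimes n}$ with $M$, the
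$M(\mu)$ being the weight spaces.

\begin{thm}\label{quantum}
\begin{itemize}
\item[(a)] The images of $U$ and $\Hecke_r$ in $\End_F(V^{\otimes r})$ are each
other's centralizers.
\item[(b)] The category $\mathcal C$ has enough projectives, and its projective
and injective objects coincide. It contains a simple projective module, the
Steinberg module $\St$.
\item[(c)] The $\Hecke_m$-module $\Hom_U(F,V^{\otimes m})$ is isomorphic to
$S((l^d))^*$ if $m=ld$, and is zero if $d$ does not divide $m$.
\end{itemize}
\end{thm}

For (a) see \cite[Theorem 6.3]{DPS}. Part (b) is due to Andersen, Polo and Wen
\cite{APW}; for roots of unity of arbitrary order see \cite{AP} and \cite{N}.
In (c), the invariants are the vectors in the zero weight space $M((l^d))$ that
are killed by all divided powers of the raising operators. These form the
Dipper--James Specht module $S((l^d))^*$, by the kernel intersection theorem
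\cite[Theorem 7.5]{DJ}.

\section{Graded Young modules}

We begin with a well-known consequence of Theorem \ref{quantum}(b); compare
\cite{An}.

\begin{lem}\label{summand}
Every indecomposable injective module in $\mathcal C$ is a summand of
$V^{\otimes r}$ for some $r\geq1$.
\end{lem}
\begin{proof}
Every dominant weight is the highest weight of a tensor product of quantum
exterior powers of $V$. So every simple module is a composition factor of a
tensor power of $V$. In particular $\St$, being projective and injective, is a
summand of some $V^{\otimes k}$. Let $L$ be simple. Then $\St^*\otimes L$ is a
nonzero projective module, so it has a nonzero map to some $V^{\otimes j}$. By
adjunction $L$ embeds in $\St\otimes V^{\otimes j}$, which is an injective
summand of $V^{\otimes(k+j)}$. Hence the injective hull of $L$ is a summand of
$V^{\otimes(k+j)}$.
\end{proof}

\begin{prop}\label{rectangle}
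Every Young module $Y=Y(\mu)$ admits a grading, and
$$
\dim_v\End_{\Hecke_n}(Y)\in1+v\N[v].
$$
\end{prop}
\begin{proof}
We may assume that $F$ is algebraically closed. Indeed, a grading over the
algebraic closure is defined over a finite extension of $F$. It therefore grades
a direct sum of copies of $Y$, and so $Y$ is gradable. The graded dimension of
the endomorphism ring does not depend on the field, since $Y$ is absolutely
indecomposable and its grading is unique up to shift.

\smallskip
\emph{Step 1: we realize $Y$ inside the module of a rectangle.}
Take any $d\geq2$ such that $\mu$ has at most $d$ rows, and put
$\Schur=\Schur_{d,n}$. There is a primitive idempotent $f\in\Schur$ with
$$
Y\simeq fV^{\otimes n}\simeq\Hom_{\Schur}(\Schur f,V^{\otimes n}).
$$
As $\End_{\Hecke_n}(Y)=f\Schur f$, every endomorphism of $Y$ is induced by one
of $\Schur f$.

Let $J$ be the kernel of the surjection $U\to\Schur$, and let $P$ be the
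projective cover of $\Schur f$ in $\mathcal C$. Then $P$ has simple head, and
the surjection of $\Schur$-modules $P/JP\to\Schur f$ splits. Hence
$P/JP\simeq\Schur f$, and
$$
Y\simeq\Hom_U(P,V^{\otimes n})\simeq\Hom_U(F,V^{\otimes n}\otimes P^*).
$$
Endomorphisms of $\Schur f$ lift to $P$, and the second isomorphism is natural
in both modules. So every endomorphism of $Y$ is induced by one of $P^*$.

By Lemma \ref{summand} and Theorem \ref{quantum}(a), we have
$P^*\simeq V^{\otimes r}\varepsilon$ for some $r$ and some primitive idempotent
$\varepsilon\in\Hecke_r$, and every endomorphism of $P^*$ is induced by
$\varepsilon\Hecke_r\varepsilon$. Put $m=n+r$ and $B=\Hom_U(F,V^{\otimes m})$.
Let $A$ be the subalgebra of $\Hecke_m/\Ann B$ generated by
$T_{n+1},\dots,T_{m-1}$. It commutes with $\Hecke_n$ and is a quotient of
$\Hecke_r$. The image $\bar\varepsilon\in A$ of $\varepsilon$ satisfies
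\begin{equation}\label{cut}
Y\simeq B\bar\varepsilon,\quad\text{and}\quad
\bar\varepsilon A\bar\varepsilon\ \text{maps onto}\
\End_{\Hecke_n}(B\bar\varepsilon).
\end{equation}
In particular $\bar\varepsilon\neq0$, so $\bar\varepsilon$ is primitive. Note
that \eqref{cut} remains true if $\bar\varepsilon$ is replaced by a conjugate
in $A$.

\smallskip
\emph{Step 2: we show that $A$ is a graded quotient of $\Hecke_r$.}
Since $B\neq0$, Theorem \ref{quantum}(c) and Lemma \ref{duals} give $m=ld$ and
$B\simeq S((l^d))^\circledast$. Thus $B$ is graded, and so is $\Hecke_m/\Ann B$.

In every standard tableau of shape $(l^d)$, the entry $m$ lies in the corner,
whose content is $c=l-d$. By the seminormal form, $X_m$ acts as the scalar $q^c$
on the generic Specht module. It therefore does so on its specialization, and
on $B$. Hence, modulo $\Ann B$,
\begin{equation}\label{corner}
t_m=0,\qquad e(\ui)=0\ \text{ if }i_m\neq c.
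\end{equation}
We now read the last $r$ strands from right to left. Define
$\pi:\Hecke_r\to\Hecke_m/\Ann B$ by
$$
e(\uj)\mapsto\sum_{\ui\in I^n}e(\ui,j_r+c,\dots,j_1+c),\qquad
t_a\mapsto t_{m+1-a},\qquad \sigma_k\mapsto-\sigma_{m-k}.
$$
The first two displayed relations of Theorem \ref{KLR} are respected by
\eqref{corner}. The others are visibly invariant under translation of residues,
and under reversal of the strands together with the change of sign of the
$\sigma_k$, which is the reflection symmetry of \cite{KL}. So $\pi$ is a
homomorphism, and it preserves degrees.

By \eqref{sigma}, the image of $\pi$ is generated by the $X_a$ and $T_k$ with
$a,k>n$. The $X_a$ are redundant, because $X_m=q^c$ and
$X_a=qT_a^{-1}X_{a+1}T_a^{-1}$. Thus the image of $\pi$ is $A$.

\smallskip
Lift $\bar\varepsilon$ through $\pi$ to a primitive idempotent of $\Hecke_r$,
and conjugate the lift to an idempotent $\eta$ of degree zero. Then \eqref{cut}
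holds with $\pi(\eta)$ in place of $\bar\varepsilon$. So $Y\simeq B\pi(\eta)$ is
a graded $\Hecke_n$-module, and $\eta\Hecke_r\eta$ maps onto
$\End_{\Hecke_n}(Y)$ preserving degrees. Theorem \ref{BK} finishes the proof.
\end{proof}

From now on $d\geq n$. By Proposition \ref{rectangle} the module $M$ is
gradable, and we fix any grading on it. For example, we may follow \cite{A2} and
give the summand $M((1^n))=\Hecke_n$ its own grading. Then
$\Schur_{d,n}=\End_{\Hecke_n}(M)$ is a graded algebra, $\mathcal F$ and $\G$
take graded modules to graded modules, and $\mathcal F\G Z\to Z$ has degree
zero. The following definitions are those of \cite[\S4]{A2}.

\begin{defn}
The \emph{graded Weyl module} is $W(\lambda)=\G S(\lambda)$, and its head is the
\emph{graded simple module} $L(\lambda)$. The \emph{graded decomposition
numbers} are
$$
d_{\lambda\mu}(v)=\sum_{k\in\Z}(W(\lambda):L(\mu)[k])\,v^k.
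$$
\end{defn}

We shift $Y(\mu)$ so that $P(\mu)=\G Y(\mu)$ is the graded projective cover of
$L(\mu)$. Then
\begin{equation}\label{dhom}
\dim_v\Hom_{\Schur_{d,n}}(P(\mu),W(\lambda))=d_{\lambda\mu}(v^{-1}).
\end{equation}

The ideals in a heredity chain of $\Schur_{d,n}$ are generated by idempotents,
which may be taken of degree zero. They therefore give a graded filtration of
$P(\mu)$. Each layer is a direct sum of copies of one Weyl module, hence a
direct sum of shifts of the graded Weyl module. So $P(\mu)$ is filtered by
shifts of graded Weyl modules, with $W(\mu)$ at the top. Applying $\mathcal F$,
we see that $Y(\mu)$ is filtered by shifts of graded Specht modules.

\section{Graded decomposition numbers}

The Fock space $\Lambda$ is the $\Q(v)$-vector space with basis $s_\lambda$
indexed by all partitions. We need only the operators
$$
e_is_\lambda=\sum_\nu v^{-N^a(\lambda/\nu)}s_\nu\qquad(i\in I),
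$$
where $\nu$ runs through the partitions obtained from $\lambda$ by removing an
$i$-node. Call a map $\theta:\Lambda\to\Lambda$ \emph{semilinear} if it is
additive and $\theta(a(v)x)=a(v^{-1})\theta(x)$. Call it \emph{triangular} if
each $\theta(s_\mu)$ lies in the span of the $s_\lambda$ with
$\lambda\succeq\mu$.

The bar involution of Leclerc and Thibon is semilinear and triangular, fixes
$s_\emptyset$, and commutes with the $e_i$
\cite[Theorems 3.2 and 3.3]{LT}.\footnote{As in \cite{A2}, our partitions are
the transposes of those in \cite{LT}. Commutation is stated there for the $f_i$
and the Heisenberg creation operators. It follows for the $e_i$, because
$\Lambda$ is then generated under the $f_j$ by bar invariant highest weight
vectors, and $[e_i,f_j]$ acts on each weight space by a bar invariant scalar.}
The canonical basis element
$b^+_\mu=\sum_\lambda e^+_{\lambda\mu}(v)s_\lambda$ is the unique bar invariant
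element of $s_\mu+\sum_{\lambda\triangleright\mu}v\Z[v]s_\lambda$
\cite[Theorem 4.1]{LT}.

The $e_i$ kill many vectors besides $s_\emptyset$, since $\Lambda$ is a
reducible module for quantum affine $\mathfrak{sl}_e$. Nevertheless, together
with triangularity they determine the bar involution.

\begin{lem}\label{rigid}
Let $\theta:\Lambda\to\Lambda$ be semilinear and triangular. If $\theta$
commutes with all $e_i$ and $\theta(s_\emptyset)=0$, then $\theta=0$.
\end{lem}
\begin{proof}
For nonzero $x\in\Lambda$ involving partitions of a single size, let $\min x$ be
the lexicographically smallest partition that occurs in $x$. Following
\cite{GW}, call $\kappa$ \emph{$p$-critical} if it has at most $p$ rows and the
numbers $\kappa_j-j$, for $1\leq j\leq p$, are all congruent modulo $e$.

\smallskip
\emph{Claim. Let $\kappa=\mu+\alpha$ be $p$-critical, where $\mu$ and $\alpha$
are partitions. There is a product $u$ of $|\alpha|$ operators $e_i$ such that
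$\min x=\kappa$ implies $ux\neq0$ and $\min ux=\mu$.}
\smallskip

Subtract the columns of $\alpha$ from $\kappa$ one at a time, longest first.
Consider a step from $\lambda$ to $\lambda-(1^k)$. The earlier columns had
length at least $k$, so
$\lambda_j-\lambda_{j+1}=\kappa_j-\kappa_{j+1}\equiv-1\pmod e$ for $j<k$. Also
$\lambda_k>\lambda_{k+1}$, as $\lambda-(1^k)$ is a partition. Hence the last
nodes of the first $k$ rows of $\lambda$ are removable and have a common residue
$i$. So $\lambda-(1^k)$ occurs in $e_i^ks_\lambda$; there is no cancellation, as
all coefficients lie in $\N[v,v^{-1}]$. For any $\nu$, the partitions occurring
in $e_i^ks_\nu$ are obtained by removing nodes from $k$ distinct rows of $\nu$,
so they are lexicographically at least the sequence $\nu-(1^k)$. It follows that
$\min x=\lambda$ implies $\min e_i^kx=\lambda-(1^k)$. Composing the steps proves
the claim.

Let $\kappa$ be $p$-critical, and suppose that $x=\theta(s_\kappa)\neq0$. Then
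$\lambda=\min x$ satisfies $\lambda\succeq\kappa$. Thus $\lambda$ has at most
$p$ rows, and the multiset of the $\lambda_j-j$ modulo $e$, for $j\leq p$, is
the same as for $\kappa$. So $\lambda$ is $p$-critical too. The claim for
$\lambda=\emptyset+\lambda$ gives a product $u$ of $|\kappa|$ operators $e_i$
with $ux\neq0$. But $us_\kappa$ is a multiple of $s_\emptyset$, so
$ux=\theta(us_\kappa)=0$. This contradiction shows that $\theta(s_\kappa)=0$.

Finally, let $\mu$ be any partition, with at most $p$ rows. Adding suitable
columns to $\mu$ gives a $p$-critical $\kappa=\mu+\alpha$. The claim provides a
vector $us_\kappa$ with $\min us_\kappa=\mu$, and $\theta$ kills it. As $\mu$
varies these vectors form a basis of $\Lambda$, so $\theta=0$.
\end{proof}

For each $n\geq0$, fix $d\geq n$ and a grading on $M$. Embed the Grothendieck
group of graded $\Schur_{d,n}$-modules in $\Lambda$ by sending the class of
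$W(\lambda)[k]$ to $v^{-k}s_\lambda$. For a graded $\Hecke_n$-module $Z$, let
$\chi(Z)\in\Lambda$ be the class of $\G Z$. By Theorem \ref{HN}, if $Z$ has a
graded filtration with factors $S(\lambda^j)[k_j]$, then
$\chi(Z)=\sum_jv^{-k_j}s_{\lambda^j}$. For such $Z$, Theorem \ref{branch} gives
\begin{equation}\label{restrict}
\chi(E_iZ)=e_i\chi(Z).
\end{equation}
This applies to graded Young modules. Their classes have the form
$$
p_\mu:=\chi(Y(\mu))=\sum_{\lambda\succeq\mu}p_{\lambda\mu}s_\lambda,\qquad
p_{\lambda\mu}\in\N[v,v^{-1}],\quad p_{\mu\mu}=1,
$$
so they are a basis of $\Lambda$.

\begin{prop}\label{bar}
We have $\overline{p_\mu}=p_\mu$, and $Y(\mu)^\circledast\simeq Y(\mu)$ as graded
modules.
\end{prop}
\begin{proof}
By Lemma \ref{duals}, $Y(\mu)^\circledast\simeq Y(\mu)[k_\mu]$ for some integer
$k_\mu$, with $k_\emptyset=0$. Define a semilinear map $\Theta$ by
$\Theta(p_\mu)=v^{-k_\mu}p_\mu$. It is triangular and fixes $s_\emptyset$.
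Moreover $\Theta\chi(Z)=\chi(Z^\circledast)$ whenever $Z$ is a direct sum of
shifts of Young modules. As $E_iY(\mu)$ is such a direct sum, \eqref{restrict}
gives
$$
\Theta e_ip_\mu=\chi\bigl((E_iY(\mu))^\circledast\bigr)
=\chi\bigl(E_i(Y(\mu)^\circledast)\bigr)=e_i\Theta p_\mu.
$$
Apply Lemma \ref{rigid} to the difference of $\Theta$ and the bar involution. We
obtain $\overline{p_\mu}=v^{-k_\mu}p_\mu$. The bar involution is unitriangular
\cite[Theorem 3.3]{LT}, so comparing coefficients of $s_\mu$ gives $k_\mu=0$.
\end{proof}

We can now prove the main theorem of \cite{A2}.

\begin{thm}\label{main}
Let $F$ have characteristic zero, let $q\in F$ be a primitive $e^{th}$ root of
unity with $e\geq4$, and let $d\geq n$. Then $\Schur_{d,n}$ is a $\Z$-graded
algebra, and
$$
d_{\lambda\mu}(v)=e^+_{\lambda\mu}(v^{-1})\qquad
\text{for all }\lambda,\mu\vdash n.
$$
In particular, for $e$-restricted $\mu$ these are the graded decomposition
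numbers of the Hecke algebra, denoted $d'_{\lambda\mu}(v)$ in \cite{A2}.
\end{thm}
\begin{proof}
The grading was constructed in Section 4. Consider the unitriangular matrices
$\Delta=(d_{\lambda\mu}(v^{-1}))$ and $\Pi=(p_{\lambda\mu})$. By \eqref{dhom}
and the Weyl filtration of $P(\mu)$,
$$
\dim_v\Hom_{\Hecke_n}(Y(\nu),Y(\mu))
=\dim_v\Hom_{\Schur_{d,n}}(P(\nu),P(\mu))=(\Delta^T\Pi)_{\nu\mu}.
$$
The left side is symmetric in $\nu$ and $\mu$, because $\circledast$ preserves
degrees of homomorphisms and fixes the graded Young modules. So
$\Delta^T\Pi=\Pi^T\Delta$. This says that the unitriangular matrix
$\Pi\Delta^{-1}$ is symmetric, and hence $\Pi=\Delta$.

Taking $\nu=\mu$ and using Proposition \ref{rectangle}, we find
$$
1+\sum_{\lambda\neq\mu}p_{\lambda\mu}^2
=\dim_v\End_{\Hecke_n}(Y(\mu))\in1+v\N[v].
$$
The $p_{\lambda\mu}$ have nonnegative coefficients, so
$p_{\lambda\mu}\in v\N[v]$ for $\lambda\neq\mu$. Since $p_\mu$ is bar invariant
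by Proposition \ref{bar}, it equals $b^+_\mu$. Therefore
$d_{\lambda\mu}(v^{-1})=p_{\lambda\mu}=e^+_{\lambda\mu}(v)$.

The last assertion follows because the graded decomposition numbers of the
Hecke algebra are given by the same formula \cite[Corollary 5.15]{BK2}.
\end{proof}

\section{An example}

Let $e=4$ and $\mu=(7,1)$, which is not $e$-restricted.

The partition $\kappa=\mu+(1)=(8,1)$ is $2$-critical. No other partition
satisfies $\lambda\succeq\kappa$, so $b^+_\kappa=s_\kappa$. The vector used in
the proof of Lemma \ref{rigid} is
$$
e_3s_{(8,1)}=s_{(7,1)}+vs_{(8)}.
$$
It is bar invariant, so it equals $b^+_\mu$. By Theorem \ref{main}, $W((8))$ has
the composition factor $L(\mu)[-1]$, and $\End_{\Hecke_8}(Y(\mu))$ has graded
dimension $1+v^2$. This agrees with the fact that $Y(\mu)$ is the
$8$-dimensional module $M((7,1))$, whose endomorphism ring is $F[x]/(x^2)$.

In the proof of Proposition \ref{rectangle} we may take $d=2$. Then
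$P\simeq P^*$ has two Weyl factors, of highest weights $8$ and $6$, and is a
summand of $V^{\otimes8}$. So we may take $r=8$ and $B=S((8,8))^*$. The module
$Y(\mu)$ is cut out of $B$ by a primitive idempotent of the Hecke algebra on the
letters $9,\dots,16$, namely one that belongs to the trivial module.

\end{document}
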